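\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\image}{\operatorname{im}}

\begin{document}

\title[Commuting Hilbert bimodules and linking algebras]{$K$-theory for commuting Hilbert bimodules\\ from a linking algebra}
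\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Ng and Sims described the $K_0$-group of the $C^*$-algebra of two commuting Hilbert bimodules by a short exact sequence that is natural for invariant ideals. We give a short proof, in which the main step is to compare the two corner embeddings into one linking algebra. The proof needs neither Kasparov products nor separability. We show by example that two conditions on the ideal, left implicit in the original statement, cannot be omitted. We then recover the applications to the $K$-theory and stable finiteness of $C^*$-algebras of rank-two Deaconu--Renault groupoids.
\end{abstract}

\maketitle

\section{Introduction}

We have two aims. The first is a short proof of the main $K$-theoretic result of an Huef, Ng and Sims \cite[Theorem~4.5]{aHNS}. That result concerns commuting right-Hilbert bimodules $X_1$ and $X_2$, with faithful compact left actions, over a $C^*$-algebra $A$ with $K_1(A)=0$. It exhibits $K_0$ of the associated Cuntz--Nica--Pimsner algebra as an extension of the joint kernel of the maps $1-[X_1]$ and $1-[X_2]$ on $K_0(A)$ by their joint cokernel, compatibly with the inclusion of an invariant ideal $I$ of $A$. The second aim is to deduce, just as briefly, the consequences for Deaconu--Renault groupoids.

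Sequences of this shape were obtained from Kasparov's spectral sequence for $2$-graphs in \cite{Evans}, and for Deaconu--Renault groupoids in \cite[Theorem~6.10]{FKPS}. Compatibility with ideals was established for $2$-graphs in \cite{aHNSgraphs}. The strategy of \cite{aHNS}, which we retain, is to apply Pimsner's six-term sequence \cite{Pimsner} twice. It rests on the description, due to Deaconu \cite{Deaconu} and Fletcher \cite{Fletcher}, of the Cuntz--Nica--Pimsner algebra as $\OO_{Y_1}$ for the $\OO_{X_1}$-bimodule $Y_1=X_2\otimes_A\OO_{X_1}$; see also \cite{DEKQ,FGS}. The difficulty is to show that the boundary map $K_1(\OO_{X_1})\to K_0(A)$ carries $[Y_1]$ to $[X_2]$. In \cite{aHNS} this is done by passing to Toeplitz algebras, invoking the isomorphism $\OO_{X_1\otimes\TT_{X_2}}\cong\TT_{X_2\otimes\OO_{X_1}}$, and verifying six diagrams, supported by an appendix of calculations with frames and Nica covariance.

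We replace all of this by the following observation. Inside the Cuntz--Nica--Pimsner algebra,
\[
X_1=X_1A\subset X_1X_2X_2^*=X_2X_1X_2^*.
\]
Consequently \emph{both} corner embeddings of $\OO_{X_1}$ in the linking algebra of $Y_1$ come from morphisms of bimodules, and so both commute with boundary maps. Since $[Y_1]$ and $[X_2]$ are each obtained by following one corner embedding by the $K$-theoretic inverse of the other, they too commute with boundary maps.

The ingredients are familiar. The description of $[X]$ by corner embeddings is the one used by Katsura \cite[\S8]{Katsura}. Linking algebras are a standard tool for Morita equivalence of bimodules \cite{MuhlySolel,EKK}, and intertwining bimodules are treated as morphisms in \cite{MeyerSehnem}. Hume \cite{Hume} proves general $KK$-theoretic results on the naturality of classes of bimodules and on their compatibility with boundary maps. What we contribute is the way these ideas are combined in Lemma~\ref{lem:iterate} and Proposition~\ref{prop:key}.

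The part of \cite[Theorem~4.5]{aHNS} that concerns $I$ needs two corrections. The sequence for $I$ is asserted there to be exact for every invariant ideal; this is true when $K_1(I)=0$, but false in general. Also, the bimodule $Y_1^I$ in the statement is not defined for every invariant ideal. We prove that the diagram commutes whenever $Y_1^I$ is defined, and we give a variant that applies to all invariant ideals. Counterexamples to the uncorrected statement are in Remark~\ref{rmk:hypotheses}. Neither point affects the applications in \cite{aHNS}.

In \S\ref{sec:prelim} we state the results on which the proof relies: three standard facts about a single bimodule, and the existence of the Cuntz--Nica--Pimsner algebra. In \S\ref{sec:DF} we derive the Deaconu--Fletcher description from these, and discuss ideals. The main theorem is proved in \S\ref{sec:K}. We treat groupoids in \S\ref{sec:DR} and stable finiteness in \S\ref{sec:SF}.

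\section{Preliminaries}\label{sec:prelim}

We do not assume that $C^*$-algebras are separable, or that bimodules are full, countably generated or left nondegenerate. For subsets $S,T$ of a $C^*$-algebra, $ST$ always denotes the \emph{closed linear span} of the products $st$.

\subsection{Hilbert bimodules inside a \texorpdfstring{$C^*$}{C*}-algebra}

Let $A$ be a $C^*$-subalgebra of $C$. A closed subspace $X\subset C$ is \emph{regular over $A$} if
\begin{equation}\label{eq:regular}
AX\subset X,\qquad XA\subset X,\qquad X^*X\subset A\subset XX^*.
\end{equation}
Such an $X$ is a right-Hilbert $A$-bimodule with $\langle x,y\rangle=x^*y$; in particular $XA=X$. Left multiplication maps $XX^*$ onto $\K(X)$, and it does so injectively, because $c\in XX^*$ and $cX=0$ give $cc^*=0$. So the last inclusion in \eqref{eq:regular} says that the left action $\varphi$ of $A$ is faithful and compact, and that the inclusions of $A$ and $X$ in $C$ form a Cuntz--Pimsner covariant representation.

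\begin{definition}
Let $r\in\{1,2\}$. A \emph{system} $(C;A,X_1,\dots,X_r)$ of rank $r$ is a $C^*$-algebra $C$ generated by a $C^*$-subalgebra $A$ and subspaces $X_i$ that are regular over $A$, such that
\begin{enumerate}
\item there is an action $\gamma$ of $\T^r$ on $C$ with $\gamma_z(a)=a$ for $a\in A$ and $\gamma_z(x)=z_ix$ for $x\in X_i$; and
\item if $r=2$, then $X_1X_2\subset X_2X_1$.
\end{enumerate}
A \emph{morphism} of systems is a $*$-homomorphism $\rho\colon C\to C'$ with $\rho(A)\subset A'$ and $\rho(X_i)\subset X_i'$.
\end{definition}

The gauge-invariant uniqueness theorem \cite[Theorem~6.4]{Katsura} gives our first quoted fact.
\begin{itemize}
\item[(F1)] If $(C;A,X)$ is a system, then the canonical map $\OO_X\to C$ is an isomorphism.
\end{itemize}

\subsection{Linking algebras and \texorpdfstring{$K$}{K}-theory}

Let $X\subset C$ be regular over $A$. For a closed subspace $S\subset C$ and for $c\in C$, put
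\[
L_X(S)=\begin{pmatrix}S&SX^*\\ XS&XSX^*\end{pmatrix}\subset M_2(C),\qquad
\eps_1(c)=\begin{pmatrix}c&0\\0&0\end{pmatrix},\qquad
\eps_2(c)=\begin{pmatrix}0&0\\0&c\end{pmatrix}.
\]
Then $L_X(A)\cong\K(A\oplus X)$ is the linking algebra of $X$, and it contains $\eps_1(A)$ and $\eps_2(A)$. The first of these is a full corner, and our second fact is from \cite[Appendix~B]{Katsura}.
\begin{itemize}
\item[(F2)] The map $(\eps_1)_*\colon K_*(A)\to K_*(L_X(A))$ is an isomorphism.
\end{itemize}
As in \cite[\S8]{Katsura}, define
\begin{equation}\label{eq:class}
[X]=(\eps_1)_*^{-1}\circ(\eps_2)_*\colon K_*(A)\to K_*(A).
\end{equation}
In the separable case this is the Kasparov product with $X$ used in \cite{aHNS}. Indeed, the class of $A\oplus X$ in $KK(L_X(A),A)$ pulls back to $1_A$ along $\eps_1$, and to the class of $X$ along $\eps_2$.

Now let $(C;A,X)$ be a system, with inclusion $\iota\colon A\to C$. Let $(i_1,i_2)$ be the universal representation of $(A,X)$ in the Toeplitz algebra $\TT_X$, let $q\colon\TT_X\to\OO_X=C$ be the quotient map, and let $\delta\colon K_n(C)\to K_{n-1}(\ker q)$ be the boundary map, for $n\in\Z/2$. Let $\psi\colon\K(X)\to\TT_X$ be the homomorphism $\theta_{x,y}\mapsto i_2(x)i_2(y)^*$. Our third fact is Pimsner's sequence \cite[Theorem~4.9]{Pimsner}, in the form of \cite[Proposition~8.1 and Theorem~8.6]{Katsura}.
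\begin{itemize}
\item[(F3)] The homomorphism $k\colon A\to\ker q$ given by $k(a)=i_1(a)-\psi(\varphi(a))$ induces an isomorphism in $K$-theory. With $\partial=k_*^{-1}\circ\delta$, the following sequence is exact:
\end{itemize}
\begin{equation}\label{eq:Pimsner}
\cdots\longrightarrow K_n(A)\xrightarrow{1-[X]}K_n(A)\xrightarrow{\ \iota_*\ }K_n(C)\xrightarrow{\ \partial\ }K_{n-1}(A)\xrightarrow{1-[X]}K_{n-1}(A)\longrightarrow\cdots.
\end{equation}

Naturality of this sequence is well known (compare \cite{FGS,Hume}), and we include the argument.

\begin{lemma}\label{lem:natural}
If $\rho\colon(C;A,X)\to(C';A',X')$ is a morphism, then $\rho_*$ and $(\rho|_A)_*$ commute with all the maps in \eqref{eq:Pimsner}.
\end{lemma}

\begin{proof}
This is clear for $\iota_*$. It holds for $[X]$ because $\rho$, applied entrywise, maps $L_X(A)$ into $L_{X'}(A')$ and commutes with $\eps_1$ and $\eps_2$.

The universal property of $\TT_X$ gives $\tilde\rho\colon\TT_X\to\TT_{X'}$ with $\tilde\rho\, i_1=i_1'\rho$ and $\tilde\rho\, i_2=i_2'\rho$. Then $q'\tilde\rho=\rho q$, so $\tilde\rho$ is a morphism of extensions and commutes with $\delta$. For $a\in A$, the element $\tilde\rho(k(a))-k'(\rho(a))$ belongs to $\ker q'$ and to $\psi'(\K(X'))$. It is zero because $q'\psi'\colon\K(X')\to X'X'^*$ is injective. Thus $\tilde\rho k=k'\rho$, and the claim for $\partial$ follows.
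\end{proof}

\subsection{Product systems}\label{ssec:product}

Let $X_1,X_2$ be abstract right-Hilbert $A$-bimodules with faithful compact left actions, and let $\chi\colon X_1\otimes_AX_2\to X_2\otimes_AX_1$ be an isomorphism. Then $\chi$ makes the bimodules $X_1^{\otimes m}\otimes_AX_2^{\otimes n}$ into a product system $\mathbf{X}$ over $\N^2$. Its universal representation in the Cuntz--Nica--Pimsner algebra $\NO_{\mathbf{X}}$ is isometric, and is Cuntz--Pimsner covariant on each fibre \cite[Theorem~4.1 and Proposition~5.1]{SimsYeend}. The universal property supplies a gauge action. So $(\NO_{\mathbf{X}};A,X_1,X_2)$ is a system, in which $\chi$ becomes the equality $X_1X_2=X_2X_1$. It therefore suffices to study systems.

\section{The Deaconu--Fletcher construction inside a \texorpdfstring{$C^*$}{C*}-algebra}\label{sec:DF}

In this section and the next, $(C;A,X_1,X_2)$ is a system, and
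\[
B\coloneqq C^*(A,X_1),\qquad Y\coloneqq X_2B.
\]
The second assertion of the next lemma is a version of the theorem of Deaconu and Fletcher. The idea of building $Y$ inside the larger algebra is in \cite{Fletcher}.

\begin{lemma}\label{lem:iterate}
We have
\begin{equation}\label{eq:key}
S\subset X_2SX_2^*\qquad\text{for } S=A,\ X_1,\ B.
\end{equation}
Moreover, $(B;A,X_1)$ and $(C;B,Y)$ are systems of rank one.
\end{lemma}

\begin{proof}
We have $A\subset X_2X_2^*=X_2AX_2^*$ and $X_1=X_1A\subset X_1X_2X_2^*\subset X_2X_1X_2^*$. Since $X_2^*X_2\subset B$, the space $X_2BX_2^*$ is a $C^*$-algebra. It contains $A$ and $X_1$, and hence $B$. This proves \eqref{eq:key}.

Clearly $YB\subset Y$ and $Y^*Y\subset B$. By \eqref{eq:key} we have $B\subset YY^*$, and so $BY\subset YY^*Y\subset Y$. Thus $Y$ is regular over $B$. Since $X_2=X_2A\subset Y$, the spaces $B$ and $Y$ generate $C$. The required circle actions are $z\mapsto\gamma_{(z,1)}$ on $B$ and $z\mapsto\gamma_{(1,z)}$ on $C$.
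\end{proof}

By (F1), $B=\OO_{X_1}$ and $C=\OO_Y$. The map $\eta\otimes b\mapsto\eta b$ preserves inner products, and so identifies $X_2\otimes_A\OO_{X_1}$ with $Y$. In the setting of \S\ref{ssec:product}, left multiplication by $a\in A$ takes $\eta b$ to $(a\eta)b$, and left multiplication by $\xi\in X_1$ takes $\eta b$ to $\chi(\xi\otimes\eta)b$. These are the formulas that define the left action on the Deaconu--Fletcher bimodule $Y_1$. Hence $Y=Y_1$, and $A\subset B\subset C$ are the canonical inclusions $A\to\OO_{X_1}\to\OO_{Y_1}$.

Next let $I$ be an ideal of $A$ that is \emph{invariant}, meaning that $IX_i\subset X_iI$ for $i=1,2$. Put $B_I=C^*(I,X_1I)$ and $Y_I=X_2IB_I$.

\begin{lemma}\label{lem:ideal}
The spaces $X_iI$ and $IX_i$ are regular over $I$. Furthermore,
\begin{enumerate}
\item $I$, $IX_1$ and $IX_2$ always generate a system; and
\item $I$, $X_1I$ and $X_2I$ generate a system if and only if $B_IY_I\subset Y_I$.
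\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be $IX_i$ or $X_iI$. Then $Z$ is an $I$-bimodule, and $IX_i\subset Z\subset X_iI$ gives
\[
Z^*Z\subset IX_i^*X_iI\subset I=IAI\subset IX_iX_i^*I\subset ZZ^*.
\]
The action $\gamma$ restricts to the algebras in (1) and (2), so only the commutation condition is in question.

(1) Invariance gives $IX_iI=IX_i$, and so $IX_1IX_2=IX_1X_2\subset IX_2X_1=IX_2IX_1$.

(2) Necessity follows from Lemma~\ref{lem:iterate}. Suppose that $B_IY_I\subset Y_I$, and take $w\in X_1IX_2I$. Then $w\in Y_I$, so $w=\lim u_\lambda w$ for an approximate identity $(u_\lambda)$ of $X_2IX_2^*=\K(X_2I)$. Also $w\in X_1X_2I\subset X_2X_1I$. Hence each $u_\lambda w$ lies in $X_2IX_2^*X_2X_1I\subset X_2IX_1I$, and so does $w$.
\end{proof}

As before, $B_I=\OO_{X_1I}$, and $Y_I$ is the canonical copy in $Y_1$ of the right-Hilbert module $Y_1^I=X_2I\otimes_I\OO_{X_1I}$. The condition $B_IY_I\subset Y_I$ says exactly that $Y_1^I$ has a left action of $\OO_{X_1I}$ for which $Y_1^I\to Y_1$ is a bimodule morphism. This is presupposed by the statement of \cite[Theorem~4.5]{aHNS}, and when it holds we say that \emph{$Y_1^I$ is defined}. In that case Lemmas~\ref{lem:iterate} and~\ref{lem:ideal} give $C^*(I,X_1I,X_2I)=\OO_{Y_1^I}$. The canonical homomorphism $\phi\colon\OO_{Y_1^I}\to\OO_{Y_1}$ is then the inclusion, since the two maps agree on generators.

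\section{\texorpdfstring{$K$}{K}-theory for a pair of commuting Hilbert bimodules}\label{sec:K}

Write $\iota_1\colon A\to B$ and $\iota_2\colon B\to C$ for the inclusions, and $\partial_1$ and $\partial_2$ for the boundary maps in the Pimsner sequences of $(B;A,X_1)$ and $(C;B,Y)$. The following identities give the four commuting squares of \cite[Theorem~4.1]{aHNS}.

\begin{proposition}\label{prop:key}
We have
\[
[X_1][X_2]=[X_2][X_1],\qquad (\iota_1)_*[X_2]=[Y](\iota_1)_*,\qquad \partial_1[Y]=[X_2]\partial_1.
\]
\end{proposition}

\begin{proof}
Write $L=L_{X_2}$. Let $S,T\subset C$ be closed subspaces with $SA\subset S$. Since $SX_2^*X_2T\subset ST$, matrix multiplication gives
\[
L(S)L(T)=L(ST),\qquad L(S)^*=L(S^*).
\]
Applying $L$ to the inclusions \eqref{eq:regular} for $X_1$ therefore shows that $L(X_1)$ is regular over $L(A)$. The products $S_1\cdots S_m$ with each $S_l\in\{A,X_1,X_1^*\}$ span a dense subspace of $B$, so the spaces $L(S_1\cdots S_m)=L(S_1)\cdots L(S_m)$ span a dense subspace of $L(B)$. Applied entrywise, $\gamma_{(z,1)}$ fixes $L(A)$ and multiplies $L(X_1)$ by $z$. Thus $(L(B);L(A),L(X_1))$ is a system, and by \eqref{eq:key} we have two morphisms
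\[
\eps_1,\eps_2\colon(B;A,X_1)\longrightarrow(L(B);L(A),L(X_1)).
\]
By Lemma~\ref{lem:natural}, each induces a map between the two Pimsner sequences.

Now $L(A)=L_{X_2}(A)$ and $L(B)=L_Y(B)$ are the linking algebras of $X_2$ and $Y$. By (F2), the map induced by $\eps_1$ is invertible at every term. So $(\eps_1)_*^{-1}(\eps_2)_*$ is an endomorphism of the Pimsner sequence of $(B;A,X_1)$. By \eqref{eq:class}, it equals $[X_2]$ on $K_*(A)$ and $[Y]$ on $K_*(B)$.
\end{proof}

For our system, define
\begin{align*}
Q(A)&\coloneqq\coker(1-[X_1],1-[X_2])=K_0(A)\big/\big(\image(1-[X_1])+\image(1-[X_2])\big),\\
N(A)&\coloneqq\ker\begin{pmatrix}1-[X_1]\\1-[X_2]\end{pmatrix}=\ker(1-[X_1])\cap\ker(1-[X_2])\subset K_0(A).
\end{align*}

\begin{theorem}\label{thm:main}
Let $(C;A,X_1,X_2)$ be a system. Then $(\iota_2\iota_1)_*\colon K_0(A)\to K_0(C)$ descends to a map $j$ on $Q(A)$, and $\tau\coloneqq\partial_1\partial_2\colon K_0(C)\to K_0(A)$ takes values in $N(A)$. The sequence
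\begin{equation}\label{eq:ses}
0\longrightarrow Q(A)\xrightarrow{\ j\ }K_0(C)\xrightarrow{\ \tau\ }N(A)\longrightarrow0
\end{equation}
is a complex, and is natural for morphisms of systems. If $K_1(A)=0$, then it is exact.
\end{theorem}

\begin{proof}
The Pimsner sequence of $(C;B,Y)$ gives an exact sequence
\begin{equation}\label{eq:sesY}
0\longrightarrow\coker\big(1-[Y]\text{ on }K_0(B)\big)\xrightarrow{(\iota_2)_*}K_0(C)\xrightarrow{\ \partial_2\ }\ker\big(1-[Y]\text{ on }K_1(B)\big)\longrightarrow0.
\end{equation}
The Pimsner sequence of $(B;A,X_1)$ gives maps
\[
(\iota_1)_*\colon\coker\big(1-[X_1]\text{ on }K_0(A)\big)\to K_0(B),\qquad
\partial_1\colon K_1(B)\to\ker\big(1-[X_1]\text{ on }K_0(A)\big),
\]
which are isomorphisms if $K_1(A)=0$. By Proposition~\ref{prop:key}, $[X_2]$ acts on this cokernel and this kernel, and both maps intertwine it with $[Y]$. The cokernel of $1-[X_2]$ on $\coker(1-[X_1])$ is $Q(A)$, and its kernel on $\ker(1-[X_1])$ is $N(A)$. So we obtain maps
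\[
Q(A)\to\coker\big(1-[Y]\text{ on }K_0(B)\big),\qquad \ker\big(1-[Y]\text{ on }K_1(B)\big)\to N(A),
\]
which are again isomorphisms if $K_1(A)=0$. Composing them with the maps in \eqref{eq:sesY} yields the complex \eqref{eq:ses}, and shows that it is exact when $K_1(A)=0$.

A morphism of rank-two systems restricts to morphisms of the rank-one systems $(C^*(A,X_i);A,X_i)$ and $(C;B,Y)$. By Lemma~\ref{lem:natural} it commutes with $[X_i]$, $(\iota_i)_*$ and $\partial_i$ for $i=1,2$. Hence it induces maps on $Q(A)$ and $N(A)$, and commutes with $j$ and $\tau$.
\end{proof}

We can now read off the theorem of an Huef, Ng and Sims. For an invariant ideal $I$, we form $Q(I)$ and $N(I)$ from the maps $[X_1I]$ and $[X_2I]$ on $K_0(I)$.

\begin{corollary}[{compare \cite[Theorem~4.5]{aHNS}}]\label{cor:aHNS}
Let $A$ be a $C^*$-algebra with $K_1(A)=0$. Let $X_1$ and $X_2$ be right-Hilbert $A$-bimodules with faithful compact left actions and $X_1\otimes_AX_2\cong X_2\otimes_AX_1$, and let $Y_1=X_2\otimes_A\OO_{X_1}$. Then the bottom row of the diagram
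\begin{equation}\label{eq:ladder}
\begin{tikzcd}
0\arrow[r]&Q(I)\arrow[r,"j_I"]\arrow[d,"\tilde\imath"]&K_0(\OO_{Y_1^I})\arrow[r,"\tau_I"]\arrow[d,"\phi_*"]&N(I)\arrow[r]\arrow[d,"\imath_*"]&0\\
0\arrow[r]&Q(A)\arrow[r,"j"]&K_0(\OO_{Y_1})\arrow[r,"\tau"]&N(A)\arrow[r]&0
\end{tikzcd}
\end{equation}
is exact, where $j$ is induced by $A\to\OO_{X_1}\to\OO_{Y_1}$ and $\tau$ is the composite of the two Pimsner boundary maps.

Let $\imath\colon I\to A$ be the inclusion of an invariant ideal for which $Y_1^I$ is defined, and let $j_I$ and $\tau_I$ be the corresponding maps for $I$. Then $\imath_*$ descends to $\tilde\imath\colon Q(I)\to Q(A)$ and maps $N(I)$ into $N(A)$, and \eqref{eq:ladder} commutes. Its top row is a complex, and is exact if $K_1(I)=0$.

For an arbitrary invariant ideal, the same conclusions hold with $IX_2\otimes_I\OO_{IX_1}$ in place of $Y_1^I$.
\end{corollary}

\begin{proof}
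Take the system of \S\ref{ssec:product}, so that $C=\OO_{Y_1}$ by \S\ref{sec:DF}. The inclusions in $C$ of the systems of Lemma~\ref{lem:ideal} are morphisms, so Theorem~\ref{thm:main} applies. For the last statement, Lemma~\ref{lem:natural} for the inclusion $C^*(I,IX_i)\subset C^*(I,X_iI)$ gives $[IX_i]=[X_iI]$, so $Q(I)$ and $N(I)$ are unchanged.
\end{proof}

\begin{remark}\label{rmk:hypotheses}
Neither of our two conditions on $I$ is stated in \cite[Theorem~4.5]{aHNS}. Both of the following examples satisfy all the hypotheses listed there.

(1) Let $A=C([0,1])$, let $X_1=X_2=A$ with $\chi$ the identity, and let $I=C_0((0,1))$. Then $K_0(I)=0$, so $Q(I)=N(I)=0$. But $\OO_{Y_1^I}=I\otimes C(\T^2)$ has $K_0$-group $K_1(C(\T^2))=\Z^2$. So the top row of \eqref{eq:ladder} is not exact.

(2) Let $A=c_0(\Z)$ and $C=(A\rtimes\Z)\otimes C(\T)$, where $\Z$ acts by translation. Let $u$ and $v$ be the canonical unitary multipliers, with $u^*1_{\{n\}}u=1_{\{n+1\}}$ and $v$ central. Put $X_1=uA$, $X_2=vA$ and $I=c_0(\N)$. Since $I'\coloneqq u^*Iu\subsetneq I$, the ideal $I$ is invariant. But $X_1IX_2I=uvI$ is not contained in $X_2IX_1I=uvI'$. By Lemma~\ref{lem:ideal}(2), $Y_1^I$ is not defined.
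\end{remark}

\section{Example: two commuting local homeomorphisms}\label{sec:DR}

Let $\Omega$ be a second-countable totally disconnected locally compact Hausdorff space with commuting surjective local homeomorphisms $T_1$ and $T_2$. Write $T^n=T_1^{n_1}T_2^{n_2}$ for $n\in\N^2$. The Deaconu--Renault groupoid is
\[
G=\{(x,m-n,y):m,n\in\N^2,\ T^mx=T^ny\}.
\]
It has a basis of compact open bisections $Z(U,m,n,V)=\{(x,m-n,y):x\in U,\ y\in V,\ T^mx=T^ny\}$, where $U$ and $V$ are compact open and $T^m|_U$ and $T^n|_V$ are injective \cite[Lemma~3.1]{SimsWilliams}.

The algebra $C_0(\Omega)$ is AF. So its $K_1$-group vanishes, and $1_U\mapsto[1_U]_0$ identifies $C_c(\Omega,\Z)$ with its $K_0$-group. Define $(T_i)_*$ on $C_c(\Omega,\Z)$ by $((T_i)_*f)(y)=\sum_{T_ix=y}f(x)$. Write $Q_\Omega$ and $N_\Omega$ for the joint cokernel and joint kernel of $1-(T_1)_*$ and $1-(T_2)_*$.

Let $H\subset\Omega$ be open and invariant, so that $T_i^{-1}(H)=H$ for $i=1,2$. Then $G|_H$ is the groupoid of the restricted maps, and extension by zero gives a homomorphism $i_H\colon C^*(G|_H)\to C^*(G)$.

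\begin{theorem}[{\cite[Theorem~6.4]{aHNS}}]\label{thm:DR}
There is a commuting diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r]&Q_H\arrow[r,"j_H"]\arrow[d]&{K_0(C^*(G|_H))}\arrow[r,"\tau_H"]\arrow[d,"(i_H)_*"]&N_H\arrow[r]\arrow[d]&0\\
0\arrow[r]&Q_\Omega\arrow[r,"j_\Omega"]&K_0(C^*(G))\arrow[r,"\tau_\Omega"]&N_\Omega\arrow[r]&0
\end{tikzcd}
\]
in which $j_H$ and $j_\Omega$ send the class of $1_U$ to $[1_U]_0$. The outer vertical maps are induced by the inclusion $C_c(H,\Z)\subset C_c(\Omega,\Z)$; in particular, the right-hand one is injective.
\end{theorem}

\begin{proof}
For $U$ compact open with $T^n|_U$ injective, let $s_{U,n}\in C_c(G)$ be the indicator function of the bisection $\{(x,n,T^nx):x\in U\}$. Multiplying bisections gives
\[
s_{U,m}s_{V,n}=s_{U\cap(T^m)^{-1}(V),\,m+n},\qquad
s_{U,n}^*s_{V,n}=1_{T^n(U\cap V)},\qquad
s_{U,m}s_{V,n}^*=1_{Z(U,m,n,V)}.
\]
In particular, $s_{U,m+n}=s_{U,m}s_{T^m(U),n}$ and $s_{U,n}s_{U,n}^*=1_U$. Let $E_n$ be the closed span of the $s_{U,n}$. These relations show that $E_0=C_0(\Omega)$, that $E_mE_n=E_{m+n}$, and that each $E_n$ is regular over $C_0(\Omega)$. The $E_n$ generate $C^*(G)$, because $C_c(G)$ is spanned by the products $f1_{Z(U,m,n,V)}$ with $f\in C_0(\Omega)$. The cocycle $(x,l,y)\mapsto l$ provides the action of $\T^2$. So $(C^*(G);C_0(\Omega),X_1,X_2)$ is a system, where $X_i=E_{e_i}$ and $e_1,e_2$ are the generators of $\N^2$.

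As in the proof of \cite[Theorem~5.1]{aHNS}, a partial isometry computes $[X_i]$. The element $w=\left(\begin{smallmatrix}0&0\\ s_{U,e_i}&0\end{smallmatrix}\right)$ of $L_{X_i}(C_0(\Omega))$ satisfies $w^*w=\eps_1(1_{T_i(U)})$ and $ww^*=\eps_2(1_U)$. Thus $[X_i][1_U]_0=[1_{T_i(U)}]_0$. Such functions $1_U$ generate $C_c(\Omega,\Z)$, so $[X_i]=(T_i)_*$.

All of this applies equally to $H$, and $i_H$ is a morphism of systems because it preserves the elements $s_{U,n}$. Since $K_1(C_0(H))=K_1(C_0(\Omega))=0$, the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Application: stably finite extensions}\label{sec:SF}

We keep the notation of \S\ref{sec:DR}, and write $\kappa\colon C_c(H,\Z)\to K_0(C^*(G|_H))$ for the map induced by the inclusion of $C_0(H)$. For completeness we include the deduction of stable finiteness, which follows that in \cite{aHNS}.

\begin{theorem}[{\cite[Theorem~7.5]{aHNS}}]
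Suppose that $C^*(G|_H)$ and $C^*(G|_{\Omega\setminus H})$ are stably finite, and that
\begin{gather}
\big(\image(1-(T_1)_*)+\image(1-(T_2)_*)\big)\cap C_c(\Omega,\N)=\{0\},\tag{M}\label{M}\\
\kappa(C_c(H,\Z))\cap K_0(C^*(G|_H))_+=\kappa(C_c(H,\N)).\tag{P}\label{P}
\end{gather}
Then $C^*(G)$ is stably finite.
\end{theorem}

\begin{proof}
The map $i_H$ identifies $C^*(G|_H)$ with an ideal of $C^*(G)$, with quotient $C^*(G|_{\Omega\setminus H})$ \cite[Proposition~10.3.2]{SSW}. By \cite[Lemma~1.5]{Spielberg}, an extension with stably finite ideal and quotient is stably finite provided that the inclusion of the ideal kills no nonzero positive $K_0$-class.

So let $x\in K_0(C^*(G|_H))_+$ satisfy $(i_H)_*(x)=0$. Since $N_H\to N_\Omega$ is injective, Theorem~\ref{thm:DR} gives $\tau_H(x)=0$, and so $x\in\image j_H=\image\kappa$. By \eqref{P}, $x=\kappa(f)$ for some $f\in C_c(H,\N)$. Since $j_\Omega$ is injective, the class of $f$ in $Q_\Omega$ is zero. Now \eqref{M} gives $f=0$, and hence $x=0$.
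\end{proof}

\end{document}
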